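\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\VV}{\mathscr{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}

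\title[Heat densities and the fractional perimeter as $s\to0^+$]{Heat densities, bounded harmonic functions and the fractional perimeter as $s\to 0^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the behavior as $s\to0^+$ of the fractional perimeter on an arbitrary complete Riemannian manifold $M$ of infinite volume. Caselli and Gennaioli proved that the heat density $\theta_E$ of a set $E$ is harmonic whenever it exists. We show that every harmonic function between $0$ and $\theta_M$ is a heat density. More generally, the possible sets of limit points in the definition of $\theta_E$ are exactly the nonempty compact connected families of such functions. This settles their question on the Liouville property, and describes the asymptotics of the localized perimeter with neither this property nor stochastic completeness.

We also prove that $s$-minimal surfaces with exterior datum $E$ converge to the nodal set of $2\theta_E-\theta_M$, unless this function vanishes identically. In $\R^n$, the same argument excludes the ``dense'' alternative in a theorem of Bucur, Lombardini and Valdinoci.
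\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $(M,g)$ is a complete, connected Riemannian manifold without boundary, and its volume measure satisfies $\mu(M)=+\infty$. Let $H_M(x,y,t)$ be its minimal heat kernel, and for $s\in(0,1)$ let
\begin{equation}\label{kernel}
\K_s(x,y):=\frac{1}{|\Gamma(-s/2)|}\int_0^\infty H_M(x,y,t)\,\frac{dt}{t^{1+s/2}}\,.
\end{equation}
Our object of study is the \emph{heat density} of a measurable set $E\subset M$,
\begin{equation}\label{theta}
\theta_E(p):=\lim_{s\to0^+}\int_{E\setminus B_R(p)}\K_s(x,p)\,d\mu(x)\,.
\end{equation}
It was introduced by Caselli and Gennaioli \cite{CG}, following the Euclidean work of Dipierro, Figalli, Palatucci and Valdinoci \cite{DFPV}. We say that \emph{$\theta_E$ exists} if the limit exists at every $p\in M$. By \cite[Theorem 1.1]{CG}, in this case $\theta_E$ is harmonic and independent of $R$. Moreover $\theta_M$ always exists and equals $\lim_{t\to\infty}e^{t\Delta}1$. In particular, $\theta_M\equiv1$ exactly when $M$ is stochastically complete, that is, when $e^{t\Delta}1\equiv1$.

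Suppose that $M$ is stochastically complete and has the $L^\infty$-Liouville property, meaning that its bounded harmonic functions are constant. Then $\theta_E$ is a number, and \cite[Theorem 1.6]{CG} gives
\begin{equation}\label{CGformula}
\lim_{s\to0^+}\tfrac12P_s(E,\Omega)=(1-\theta_E)\,\mu(E\cap\Omega)+\theta_E\,\mu(\Omega\setminus E)
\end{equation}
for bounded Lipschitz domains $\Omega$, provided that $\theta_E$ exists and some $P_{s_\circ}(E,\Omega)$ is finite.\footnote{The perimeter $P_s(E,\Omega)$ and $s$-minimal sets are defined in Section \ref{sub:per}.} We determine what happens when $M$ is arbitrary and $\theta_E$ is not assumed to exist.

\subsection{Main results}

Let $\nu_s$ be the probability measure $\frac s2\,t^{-1-s/2}dt$ on $[1,\infty)$. For bounded measurable $f$ set
\[
\Theta_{f,s}:=\int_1^\infty e^{t\Delta}f\,d\nu_s(t)\,,\qquad \Theta_{E,s}:=\Theta_{\chi_E,s}\,.
\]
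The integral in \eqref{theta} equals $\Theta_{E,s}(p)+o(1)$ as $s\to0^+$ (Lemma \ref{lem:equiv}). We denote by $\Lambda(E)$ the set of all locally uniform limits of $\Theta_{E,s_k}$ along sequences $s_k\to0^+$. Finally, we put
\[
\HH:=\{h \text{ harmonic on } M\,:\,0\le h\le\theta_M\}\,,\qquad \VV:=\operatorname{span}\HH\,,
\]
and give $\HH$ the topology of locally uniform convergence. If $M$ is stochastically complete, $\VV$ is the space of all bounded harmonic functions.

\begin{theorem}[Classification of heat densities]\label{thm:main}
Let $(M,g)$ be complete with $\mu(M)=+\infty$.
\begin{itemize}
\item[(i)] For every measurable $E\subset M$, the set $\Lambda(E)$ is a nonempty compact connected subset of $\HH$. The limit \eqref{theta} exists at $p$ if and only if all the elements of $\Lambda(E)$ agree at $p$.
\item[(ii)] Every nonempty compact connected set $\Lambda\subset\HH$ equals $\Lambda(E)$ for some open set $E$ with smooth boundary.
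\end{itemize}
In particular, a function on $M$ is the heat density of some set if and only if it belongs to $\HH$.
\end{theorem}

The next three results address the problems on $\theta_E$ left open in \cite{CG}. First, \cite[Question 3.3]{CG} asks whether $M$ must have the $L^\infty$-Liouville property if all its heat densities are constant.

\begin{corollary}\label{cor:liouville}
All the heat densities on $M$ are constant if and only if either $\theta_M\equiv0$, or $M$ is stochastically complete and has the $L^\infty$-Liouville property. The first case occurs on a complete surface that carries a nonconstant bounded harmonic function.
\end{corollary}

So the answer is positive when $\theta_M\not\equiv0$, and negative in general. Second, it is conjectured in \cite[Section 7.1]{CG} that \eqref{theta} may exist at some points and not at others. Let $Z(E)$ be the set of points where it exists.

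\begin{corollary}\label{cor:points}
The sets of the form $Z(E)$ are exactly the common zero sets of linear subspaces of $\VV$. Hence either $Z(E)=M$ or $\mu(Z(E))=0$. There is a set $E$ with $\varnothing\ne Z(E)\ne M$ if and only if $\dim\VV\ge2$.
\end{corollary}

For example, the two coordinate functions of the Poincar\'e disc show that $Z(E)$ can be a single point. Third, \cite[Remark 1.5]{CG} proposes to count bounded harmonic functions by heat densities, as Grigor'yan \cite{GrDim} did by massive sets.

\begin{corollary}\label{cor:dim}
For $m\ge1$, we have $\dim\VV\ge m$ if and only if there are pairwise disjoint sets $E_1,\dots,E_m$ whose heat densities exist and satisfy $\sup_M\theta_{E_i}>1/2$. In that case one can also have $\sup_M\theta_{E_i}=1$.
\end{corollary}

Two complementary half-spaces in $\R^n$ show that the threshold $1/2$ is optimal.

We turn to the perimeter. For a bounded function $h$ and a set $\Omega$ of finite volume, write
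\[
\PP_h(E,\Omega):=\int_{E\cap\Omega}(\theta_M-h)\,d\mu+\int_{\Omega\setminus E}h\,d\mu\,.
\]

\begin{theorem}[Asymptotics of the perimeter]\label{thm:per}
Let $E,\Omega\subset M$ be measurable, with $\mu(\Omega)<+\infty$ and $P_{s_\circ}(E,\Omega)<+\infty$ for some $s_\circ\in(0,1)$.
\begin{itemize}
\item[(i)] The set of limit points of $\frac12P_s(E,\Omega)$ as $s\to0^+$ is $\{\PP_h(E,\Omega):h\in\Lambda(E)\}$. In particular, if $\theta_E$ exists then
\begin{equation}\label{formula}
\lim_{s\to0^+}\tfrac12P_s(E,\Omega)=\int_{E\cap\Omega}\theta_{M\setminus E}\,d\mu+\int_{\Omega\setminus E}\theta_E\,d\mu\,.
\end{equation}
\item[(ii)] The limit exists if and only if $h\mapsto\int_\Omega(1-2\chi_E)h\,d\mu$ is constant on $\Lambda(E)$.
\item[(iii)] If $\Omega$ is open and nonempty, then $\theta_E$ exists if and only if $\lim_{s\to0^+}P_s(E,B)$ exists for every geodesic ball $B\subset\Omega$.
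\end{itemize}
\end{theorem}

Under the hypotheses of \cite[Theorem 1.6]{CG}, $\HH$ consists of the constants in $[0,1]$, and we recover all three parts of that theorem. Formula \eqref{formula} fails for general $\Omega$ of infinite volume, already in $\R$ (Example \ref{ex:infinite}). For $\Omega=M$ we have the following.

\begin{proposition}\label{prop:global}
Let $M$ be stochastically complete, and let $P_{s_\circ}(E)<+\infty$ for some $s_\circ\in(0,1)$. Then $\lim_{s\to0^+}\frac12P_s(E)=\min\{\mu(E),\mu(E^c)\}\in[0,+\infty]$.
\end{proposition}

Our last theorem shows that the heat density also locates nonlocal minimal surfaces.

\begin{theorem}[Asymptotics of minimizers]\label{thm:min}
Let $\Omega$ be open with $\mu(\Omega)<+\infty$, let $s_k\to0^+$, and let $F_k$ be $s_k$-minimal in $\Omega$ with exterior datum $E$. Suppose that $\Theta_{E,s_k}\to h$ locally uniformly, as is always true along a subsequence, and set $w:=2h-\theta_M$.
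\begin{itemize}
\item[(i)] If $K_-\subset\Omega\cap\{w<0\}$ and $K_+\subset\Omega\cap\{w>0\}$ are compact, then for all large $k$
\[
\mu(\Omega\cap K_-\cap F_k)=0\qquad\text{and}\qquad\mu(\Omega\cap K_+\cap F_k^c)=0\,.
\]
\item[(ii)] If $\Omega$ is bounded with $C^2$ boundary, the same holds for all compact sets $K_\pm\subset\overline\Omega\cap\{\pm w>0\}$.
\item[(iii)] If $w\not\equiv0$, then $\chi_{F_k}\to\chi_{\{w>0\}}$ in $L^1(\Omega)$, and $\partial F_k$ converges in $\Omega$ to $\{w=0\}$. That is, for $x\in\Omega$ we have $\dist(x,\partial F_k)\to0$ if $w(x)=0$, and $\liminf_k\dist(x,\partial F_k)>0$ otherwise.
\end{itemize}
\end{theorem}

When $w\equiv0$ the theorem gives no information, and $h$ does not determine the limit: all half-spaces of $\R^n$ are $s$-minimal \cite{CRS} and have density $1/2$. All the other functions $w$ allowed by Theorem \ref{thm:main} do occur.

\begin{corollary}\label{cor:nodal}
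Let $w\not\equiv0$ be harmonic with $|w|\le\theta_M$. There is an open set $E$ with smooth boundary with the following property. In every bounded open set, $s$-minimal sets with exterior datum $E$ exist for all $s\in(0,1)$, and they converge to $\{w>0\}$ as $s\to0^+$ in the sense of Theorem \ref{thm:min}(iii).
\end{corollary}

On a stochastically complete manifold, then, every level set of a nonconstant bounded harmonic function is a limit of $s$-minimal surfaces. If instead $w$ has a sign, the minimizers stick completely to $\partial\Omega$.

\begin{corollary}\label{cor:sticky}
Let $\Omega$ be a bounded open set with $C^2$ boundary, and suppose that $2h<\theta_M$ on $\overline\Omega$ for every $h\in\Lambda(E)$. Then, for all small $s$, every $s$-minimal set $F$ in $\Omega$ with exterior datum $E$ satisfies $\mu(F\cap\Omega)=0$. In $\R^n$ the hypothesis on $E$ is
\begin{equation}\label{alpha}
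\limsup_{s\to0^+}\,s\int_{E\setminus B_1(0)}\frac{dx}{|x|^{n+s}}<\frac{|\Sp^{n-1}|}{2}\,.
\end{equation}
\end{corollary}

\subsection{The fractional perimeter on Riemannian manifolds}\label{sub:per}

We use the definition of \cite{CFS,CG}. For measurable $A,B\subset M$ let
\[
\I_t(A,B):=\iint_{A\times B}H_M(x,y,t)\,d\mu(x)\,d\mu(y)\,,\qquad \J_s(A,B):=\iint_{A\times B}\K_s(x,y)\,d\mu(x)\,d\mu(y)\,.
\]

\begin{definition}
The $s$-perimeter of $E$ in a measurable set $\Omega$ is given by
\[
\tfrac12P_s(E,\Omega):=\J_s(E\cap\Omega,E^c)+\J_s(\Omega\setminus E,E\setminus\Omega)\,,
\]
and $P_s(E):=P_s(E,M)$. A set $F$ is \emph{$s$-minimal in $\Omega$ with exterior datum $E$} if $F\setminus\Omega=E\setminus\Omega$, $P_s(F,\Omega)<+\infty$, and $P_s(F,\Omega)\le P_s(F',\Omega)$ whenever $F'\setminus\Omega=E\setminus\Omega$. Its boundary $\partial F$ is the set of points all of whose neighborhoods meet both $F$ and $F^c$ in positive measure.
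\end{definition}

On manifolds of finite volume, the limit of the perimeter was found in \cite[Theorem 1.8]{CG} with no further geometric hypothesis. In infinite volume, Pinamonti \cite{Pin} has extended the global formula of \cite{CG}, with its weight $\theta_M$, to metric-valued $L^p$ maps. This covers Proposition \ref{prop:global} when $E$ or $E^c$ has finite volume. Localized formulas for functions are proved in \cite{DFP} and \cite{Pin}, taking the convergence of the tails as a hypothesis. Formula \eqref{formula} is close in spirit to these results, and it follows quickly from the splitting of the time integral used in \cite{CG}. The harmonicity of subsequential limits also appears in \cite{CG}, in the proof of Lemma 5.3. Our main contributions are the converse statement, Theorem \ref{thm:main}(ii), and Theorem \ref{thm:min}.

The theory of $s$-minimal sets in $\R^n$ goes back to \cite{CRS}, and complete stickiness for small $s$ was discovered in \cite{DSV}. Under \eqref{alpha}, Bucur, Lombardini and Valdinoci \cite[Theorem 1.4]{BLV} proved that a minimizer in a bounded connected $C^2$ domain is either empty or $\delta_s$-dense there, with $\delta_s\to0$. They excluded the second alternative when the exterior datum does not surround the domain \cite[Theorem 1.7]{BLV}. The general case is raised in \cite[Remark 1.6]{BLV}, and the same dichotomy is recalled in \cite{BL}. Corollary \ref{cor:sticky} excludes the dense alternative for all data satisfying \eqref{alpha}. Other recent results on Euclidean minimizers with prescribed exterior datum are in \cite{DPPP}.

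Section \ref{sec:heat} collects the properties of the heat kernel that we need. Theorem \ref{thm:main} and its three corollaries are proved in Section \ref{sec:main}. Section \ref{sec:per} treats the perimeter and Section \ref{sec:min} the minimizers. The Appendix contains the proofs of two auxiliary lemmas.

\section{The heat kernel on Riemannian manifolds}\label{sec:heat}

We fix $o\in M$ and write $B_R=B_R(o)$. The following facts are standard; see \cite[Chapters 7 and 8]{GrBook}. The kernel $H_M$ is smooth, positive and symmetric, satisfies the semigroup identity, and has mass at most one. For bounded measurable $f$, the function $e^{t\Delta}f(x)=\int_MH_M(x,y,t)f(y)\,d\mu(y)$ is a smooth solution of the heat equation for $t>0$. It is minimal in the sense that, for smooth $W\ge0$ on $M\times[0,\infty)$,
\begin{equation}\label{minimal}
\partial_tW\ge\Delta W\ \text{ and }\ W(\cdot,0)\ge f\ge0\quad\Longrightarrow\quad W(\cdot,t)\ge e^{t\Delta}f\,.
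\end{equation}
If $v$ is smooth with compact support in $M\times[a,b]$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\sup_M\big|v(\cdot,b)-e^{(b-a)\Delta}v(\cdot,a)\big|\le\int_a^b\sup_M|(\partial_\tau-\Delta)v(\cdot,\tau)|\,d\tau\,.
\end{equation}

\begin{lemma}\label{lem:long}
The heat semigroup has the following properties.
\begin{itemize}
\item[(i)] If $f\in L^2(M)$, then $e^{t\Delta}f\to0$ in $L^2(M)$ and locally uniformly as $t\to\infty$.
\item[(ii)] The functions $e^{t\Delta}f$, with $t\ge1$ and $|f|\le1$, are equi-Lipschitz on compact sets.
\item[(iii)] If $K$ is bounded and $T>1$, then $\sup_{K\times[1,T]}e^{t\Delta}\chi_{M\setminus B_R}\to0$ as $R\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we argue as in \cite[Lemma 2.6]{CG}. By the spectral theorem, $e^{t\Delta}f$ converges in $L^2$ to an element of $\ker\Delta$. This element has zero Dirichlet energy, so it is constant, and it vanishes because $\mu(M)=+\infty$. Moreover $|e^{t\Delta}f(x)|\le H_M(x,x,2)^{1/2}\|e^{(t-1)\Delta}f\|_{L^2}$ for $t>1$. Part (ii) is the interior gradient estimate for bounded solutions of the heat equation. Part (iii) is Dini's theorem on $\overline K\times[1,T]$.
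\end{proof}

The function $e^{t\Delta}1$ decreases in $t$ to $\theta_M$. The convergence is locally uniform by (ii), and $e^{t\Delta}\theta_M=\theta_M$ by dominated convergence. Since $\nu_s([1,T])=1-T^{-s/2}\to0$ for every $T$, we have for bounded $f$
\begin{equation}\label{abel}
e^{t\Delta}f\xrightarrow{t\to\infty}u\ \text{ locally uniformly}\quad\Longrightarrow\quad\Theta_{f,s}\xrightarrow{s\to0^+}u\ \text{ locally uniformly.}
\end{equation}
In particular, locally uniformly as $s\to0^+$,
\begin{equation}\label{basic}
\Theta_{M,s}\to\theta_M\,,\qquad\qquad\Theta_{A,s}\to0\quad\text{if }\mu(A)<+\infty\,.
\end{equation}

\begin{lemma}\label{lem:H}
A measurable function $h:M\to[0,1]$ belongs to $\HH$ if and only if $e^{t\Delta}h=h$ for all $t>0$. The set $\HH$ is convex and compact.
\end{lemma}

\begin{proof}
If $e^{t\Delta}h=h$ for all $t$, then $h$ is a stationary solution of the heat equation, and $h\le e^{t\Delta}1\to\theta_M$. Conversely, let $h\in\HH$. Applying \eqref{minimal} to the nonnegative harmonic functions $h$ and $\theta_M-h$ gives $e^{t\Delta}h\le h$ and $\theta_M-e^{t\Delta}h\le\theta_M-h$. Hence $e^{t\Delta}h=h$. Convexity is clear, and compactness follows from Lemma \ref{lem:long}(ii) and dominated convergence.
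\end{proof}

\begin{lemma}\label{lem:short}
For every compact $K\subset M$ there is $C$ such that
\[
\int_{M\setminus B_\delta(x)}H_M(x,y,t)\,d\mu(y)\le\frac{Ct}{\delta^2}\qquad\text{for all }x\in K,\ \delta\in(0,1],\ t>0\,.
\]
\end{lemma}

\begin{proof}
It suffices to consider $\delta\le\delta_0$, where $\delta_0$ is smaller than the injectivity radius on $K$. Let $\psi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Then $\phi:=\psi(d(x,\cdot)/\delta)$ satisfies $|\Delta\phi|\le C\delta^{-2}$ uniformly in $x\in K$. By \eqref{duhamel}, $e^{t\Delta}\phi(x)\ge1-Ct\delta^{-2}$. The claim follows because $\phi\le\chi_{B_\delta(x)}$ and the total mass is at most one.
\end{proof}

\begin{lemma}\label{lem:equiv}
For all $E$, $p$ and $R>0$, we have $\int_{E\setminus B_R(p)}\K_s(x,p)\,d\mu(x)=\Theta_{E,s}(p)+o(1)$ as $s\to0^+$.
\end{lemma}

\begin{proof}
Since $|\Gamma(-s/2)|=\frac2s\Gamma(1-s/2)$, the integral multiplied by $\Gamma(1-s/2)=1+o(1)$ equals
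\[
\frac s2\int_0^1e^{t\Delta}\chi_{E\setminus B_R(p)}(p)\,\frac{dt}{t^{1+s/2}}+\Theta_{E,s}(p)-\Theta_{E\cap B_R(p),s}(p)\,.
\]
The first term is $O(s)$ by Lemma \ref{lem:short}, and the last is $o(1)$ by \eqref{basic}.
\end{proof}

We also recall a classical property of nodal sets.

\begin{lemma}\label{lem:nodal}
If $w\not\equiv0$ is harmonic on $M$, then $\mu(\{w=0\})=0$, and $w$ takes both signs in every neighborhood of each of its zeros.
\end{lemma}

\begin{proof}
By Aronszajn's theorem \cite{Aron}, $w$ does not vanish to infinite order at any point. In a chart, every zero thus lies on one of the countably many hypersurfaces $\{\partial^\alpha w=0,\ \nabla\partial^\alpha w\ne0\}$. The second assertion follows from the first and the strong maximum principle.
\end{proof}

\section{Proof of the main results on heat densities}\label{sec:main}

The first step is to replace a function with values in $[0,1]$ by a set, without changing the heat flow at large times.

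\begin{lemma}\label{lem:mix}
Let $G\subset M$ be open, and let $f:M\to[0,1]$ be measurable and vanish outside $G$. There is an open set $E\subset G$ with smooth boundary such that $e^{t\Delta}(\chi_E-f)\to0$ locally uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose radii $0=r_1<r_2<\dots\to\infty$ such that the spheres $\{d(o,\cdot)=r_j\}$ are null, and let $D_j:=G\cap\{r_j<d(o,\cdot)<r_{j+1}\}$. The operator $v\mapsto e^{\Delta}(v\chi_{D_j})$ from $L^2(D_j)$ to $L^2(M)$ is Hilbert--Schmidt, hence compact, because
\[
\int_{D_j}\int_MH_M(x,y,1)^2\,d\mu(x)\,d\mu(y)=\int_{D_j}H_M(y,y,2)\,d\mu(y)<+\infty\,.
\]

Partition $D_j$ into finitely many pieces $Q$ of small diameter, and choose in each a subset of measure $\int_Qf\,d\mu$. Let $A$ be the union of these subsets. Testing against uniformly continuous functions shows that $\chi_A\rightharpoonup f$ weakly in $L^2(D_j)$ as the diameters tend to zero. In turn, $A$ can be approximated in measure by smooth open sets compactly contained in $D_j$. Indeed, take $\psi\in C_c^\infty(D_j)$ close to $\chi_A$ in $L^1$, and the set $\{\psi>c\}$ for a regular value $c\in(1/3,2/3)$.

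By compactness of the operator, there is therefore a smooth open set $E_j\Subset D_j$ with
\[
\|e^{\Delta}(\chi_{E_j}-f\chi_{D_j})\|_{L^2(M)}\le2^{-j}\,.
\]
The sets $\overline{E_j}$ are disjoint and form a locally finite family, so $E:=\bigcup_jE_j$ has smooth boundary. By dominated convergence, $e^\Delta(\chi_E-f)=\sum_je^{\Delta}(\chi_{E_j}-f\chi_{D_j})$ pointwise. Hence $e^\Delta(\chi_E-f)\in L^2(M)$, and Lemma \ref{lem:long}(i) applies to this function.
\end{proof}

Taking $f=h\in\HH$ already gives a set with $\theta_E=h$. To obtain a whole continuum, we place different harmonic functions on rapidly growing annuli. Data of this lacunary type are a known source of oscillations in $\R^n$; see \cite{VZ} and \cite[Example 2.8]{DFPV}. On a general manifold we have no control of the heat kernel while it crosses from one annulus to the next. We get around this by making the functions on adjacent annuli uniformly close on all of $M$.

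\begin{proof}[Proof of Theorem \ref{thm:main}]
On uniformly bounded sets of continuous functions, locally uniform convergence is induced by the norm $\|u\|_*:=\sum_{j\ge1}2^{-j}\sup_{B_j}|u|$.

(i) By Lemma \ref{lem:long}(ii), the curve $s\mapsto\Theta_{E,s}$ has precompact image. It is continuous because $s\mapsto\nu_s$ is continuous in total variation. Thus
\[
\Lambda(E)=\bigcap_{\sigma>0}\overline{\{\Theta_{E,s}:0<s\le\sigma\}}
\]
is a decreasing intersection of nonempty compact connected sets, and it has the same three properties.

Fix $\tau>0$. The density of $\nu_s$ is decreasing on $[1,\infty)$, so the difference between $\nu_s$ and its translate by $\tau$ has total variation $2\nu_s([1,1+\tau])$. Hence
\[
|e^{\tau\Delta}\Theta_{E,s}-\Theta_{E,s}|\le2\big(1-(1+\tau)^{-s/2}\big)\to0\,.
\]
By dominated convergence, every $h\in\Lambda(E)$ satisfies $e^{\tau\Delta}h=h$, so $h\in\HH$ by Lemma \ref{lem:H}. The last assertion of (i) follows from precompactness and Lemma \ref{lem:equiv}.

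(ii) We proceed in three steps.

\smallskip\noindent\textbf{Step 1.} \emph{There is a sequence $(h_k)\subset\HH$ whose set of limit points is $\Lambda$, and such that $\delta_k:=\sup_M|h_{k+1}-h_k|\to0$.}

Fix $h_*\in\Lambda$ and $m\ge1$. Since $\Lambda$ is compact, it has a finite $1/m$-net for $\|\cdot\|_*$. Since it is connected, there is a finite chain in $\Lambda$ that starts and ends at $h_*$, visits every point of the net, and has steps of $\|\cdot\|_*$-length at most $1/m$. Divide the segment between any two consecutive points into $m$ equal parts. The refined chain lies in $\HH$ by convexity, and it stays within $\|\cdot\|_*$-distance $1/m$ of $\Lambda$. Its steps have supremum norm at most $1/m$, because the elements of $\HH$ take values in $[0,1]$. Concatenating these chains for $m=1,2,\dots$ gives the sequence.

\smallskip\noindent\textbf{Step 2.} \emph{There are a measurable $f:M\to[0,1]$ and times $T_k$, with $T_1=e$ and $\log T_{k+1}\ge(k+1)^2\log T_k$, such that}
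\begin{equation}\label{track}
|e^{t\Delta}f-h_k|\le\delta_k+\delta_{k+1}+\frac2k\qquad\text{on }B_k\times[T_k,T_{k+2}]\,.
\end{equation}

Set $R_1=0$, so that $B_{R_1}=\varnothing$. Given $R_k$ and $T_k$, use Lemma \ref{lem:long}(iii) to choose $R_{k+1}\ge R_k+1$ with
\[
e^{t\Delta}\chi_{M\setminus B_{R_{k+1}}}\le\frac1k\qquad\text{on }B_k\times[1,T_k]\,.
\]
Then use Lemma \ref{lem:long}(i) to choose $T_{k+1}$, with the required growth, such that
\[
e^{t\Delta}\chi_{B_{R_{k+1}}}\le\frac1{k+1}\qquad\text{on }B_{k+1}\times[T_{k+1},\infty)\,.
\]
Define $f:=h_k$ on $B_{R_{k+1}}\setminus B_{R_k}$. Then $|f-h_k|\le\delta_k+\chi_{B_{R_k}}+\chi_{M\setminus B_{R_{k+2}}}$ on $M$. Since $e^{t\Delta}h_k=h_k$, we obtain
\[
|e^{t\Delta}f-h_k|=|e^{t\Delta}(f-h_k)|\le\delta_k+\frac2k\qquad\text{on }B_k\times[T_k,T_{k+1}]\,.
\]
This estimate for the indices $k$ and $k+1$ gives \eqref{track}.

\smallskip\noindent\textbf{Step 3.} \emph{Conclusion.} The numbers $s_k:=2/(k\log T_k)$ decrease to zero. For $s\in[s_{k+1},s_k]$ we have
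\[
\nu_s([1,T_k])\le\frac s2\log T_k\le\frac1k\,,\qquad
\nu_s([T_{k+2},\infty))\le\exp\Big(-\frac{\log T_{k+2}}{(k+1)\log T_{k+1}}\Big)\le\frac1k\,.
\]
Together with \eqref{track}, this yields
\[
\sup_{B_k}|\Theta_{f,s}-h_k|\le\delta_k+\delta_{k+1}+\frac4k\qquad\text{for all }s\in[s_{k+1},s_k]\,.
\]
So the limit points of $\Theta_{f,s}$ as $s\to0^+$ are exactly those of $(h_k)$. Let $E$ be given by Lemma \ref{lem:mix} with $G=M$. By \eqref{abel}, $\Theta_{E,s}-\Theta_{f,s}\to0$ locally uniformly, and therefore $\Lambda(E)=\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
By Theorem \ref{thm:main}, all heat densities are constant if and only if $\HH$ consists of constants. This is clearly true in the two cases listed. Conversely, suppose it is true. Then $\theta_M\equiv c$, and $c\,e^{t\Delta}1=c$. So either $c=0$, or $M$ is stochastically complete. In the second case $\VV$ is the space of all bounded harmonic functions, and these are constant. The last assertion is the next example.
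\end{proof}

\begin{example}
Let $M=\R\times\Sp^1$ with the complete metric $g=dr^2+e^{2r^4}d\varphi^2$, which has infinite area. On functions of $r$ we have $\Delta u=e^{-r^4}(e^{r^4}u')'$. Hence $\int_0^re^{-\rho^4}d\rho$ is bounded, harmonic and nonconstant. Now let
\[
v(r):=1+\int_r^\infty e^{-\rho^4}\int_0^\rho e^{\xi^4}\,d\xi\,d\rho\,.
\]
The outer integrand is odd, positive for $\rho>0$, and $O(|\rho|^{-3})$ at infinity. So $1\le v\le L$ for some constant $L$, and $\Delta v=-1$. The function $W=e^{-t/L}v$ satisfies $\partial_tW\ge\Delta W$, and \eqref{minimal} gives $e^{t\Delta}1\le Le^{-t/L}$. Thus $\theta_M\equiv0$, and $\theta_E\equiv0$ for every set $E$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:points}]
By Theorem \ref{thm:main}(i), $Z(E)$ is the common zero set of the span of $\{h-h':h,h'\in\Lambda(E)\}$. Conversely, let $Z$ be the common zero set of a subspace $V\subset\VV$. The set
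\[
\Lambda:=\{h\in\HH\,:\,h=\theta_M/2\text{ on }Z\}
\]
is nonempty, compact and convex, so it equals $\Lambda(E)$ for some $E$. Clearly $Z\subset Z(E)$. If $p\notin Z$, choose $v\in V$ with $v(p)\ne0$ and rescale it so that $|v|\le\theta_M/2$. Then $\theta_M/2$ and $\theta_M/2+v$ belong to $\Lambda$ and differ at $p$, so $p\notin Z(E)$.

By Lemma \ref{lem:nodal}, $Z(E)$ is either $M$ or a null set. If $\dim\VV\ge2$, some nonzero $v\in\VV$ vanishes at $o$, and its zero set is neither empty nor $M$. If $\dim\VV\le1$, then $\VV=\R\,\theta_M$, and $\theta_M$ is either positive everywhere or identically zero.
\end{proof}

In the next proof, the sets $G_i$ are massive in the sense of \cite{GrDim}. The idea of finding such sets from the convex hull of the image of a harmonic map appears in \cite{LW}.

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Suppose that the sets $E_i$ are disjoint and that $\theta_{E_i}(p_i)>1/2$. Since $\sum_j\theta_{E_j}\le1$, the matrix $(\theta_{E_j}(p_i))_{i,j}$ is strictly diagonally dominant. It is thus invertible, and $\theta_{E_1},\dots,\theta_{E_m}\in\VV$ are linearly independent.

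Conversely, let $\Phi:M\to\R^m$ have linearly independent components in $\VV$. The convex hull $S$ of $\overline{\Phi(M)}\cup\{0\}$ is compact and spans $\R^m$. By Straszewicz's theorem \cite[Section 18]{Rock}, $S$ is the closed convex hull of its exposed points. So it has $m$ distinct nonzero exposed points $a_1,\dots,a_m$, which lie in $\overline{\Phi(M)}$. Let $\ell_i$ be a linear form whose maximum over $S$ is attained only at $a_i$. This maximum is positive because $0\in S$, and we normalize it to be $1$. Then $u_i:=\ell_i\circ\Phi\in\VV$ has supremum $1$. By compactness of $S$, the open sets $G_i:=\{u_i>c\}$ are pairwise disjoint for some $c\in(0,1)$.

Put $f_i:=(u_i-c)_+/(1-c)$. We have $e^{t\Delta}(u_i-c)=u_i-c\,e^{t\Delta}1\ge u_i-c$, and hence $e^{t\Delta}f_i\ge f_i$. So $e^{t\Delta}f_i$ increases in $t$ to a function $h_i\ge f_i$, locally uniformly by Lemma \ref{lem:long}(ii). Lemma \ref{lem:mix} and \eqref{abel} give sets $E_i\subset G_i$ with $\theta_{E_i}=h_i$, and $\sup_Mh_i=1$.
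\end{proof}

\section{Asymptotics: the fractional perimeter}\label{sec:per}

\subsection{Localized asymptotics and proof of Theorem \ref{thm:per}}

Splitting the integral in \eqref{kernel} at $t=1$ gives
\begin{equation}\label{split}
\Gamma(1-s/2)\,\J_s(A,B)=\frac s2\int_0^1\I_t(A,B)\,\frac{dt}{t^{1+s/2}}+\int_A\Theta_{B,s}\,d\mu\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:per}]
For $s\le s_\circ$, the first term on the right of \eqref{split} is at most $\frac s2|\Gamma(-s_\circ/2)|\,\J_{s_\circ}(A,B)$. Applying this to the two terms of $P_s(E,\Omega)$, and using $\mu(\Omega)<+\infty$, we get
\[
\tfrac12P_s(E,\Omega)=\int_{E\cap\Omega}(\Theta_{M,s}-\Theta_{E,s})\,d\mu+\int_{\Omega\setminus E}(\Theta_{E,s}-\Theta_{E\cap\Omega,s})\,d\mu+O(s)\,.
\]
By \eqref{basic} and dominated convergence, $\frac12P_s(E,\Omega)=\PP_{\Theta_{E,s}}(E,\Omega)+o(1)$. The map $h\mapsto\PP_h(E,\Omega)$ is continuous under bounded pointwise convergence, and the family $\Theta_{E,s}$ is precompact. This proves (i), since $\theta_{M\setminus E}=\theta_M-\theta_E$ whenever $\theta_E$ exists. Part (ii) follows from
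\[
\PP_h(E,\Omega)=\int_{E\cap\Omega}\theta_M\,d\mu+\int_\Omega(1-2\chi_E)h\,d\mu\,.
\]

For (iii), note that $P_{s_\circ}(E,B)\le P_{s_\circ}(E,\Omega)$ when $B\subset\Omega$. So one implication follows from (i). For the other, let $h,h'\in\Lambda(E)$. By (ii), the function $(1-2\chi_E)(h-h')$ has zero integral on every ball in $\Omega$. By Lebesgue's differentiation theorem $h=h'$ in $\Omega$, and by Lemma \ref{lem:nodal} $h=h'$ on $M$.
\end{proof}

\begin{remark}
If $\dim\VV\ge2$, a single ball $\Omega=B_1$ does not suffice in (iii). Choose a nonzero $v\in\VV$ with $\int_{B_1}v\,d\mu=0$ and $|v|\le\theta_M/2$. Take $E$ with $\Lambda(E)=\{\theta_M/2+cv:|c|\le1\}$. By \eqref{basic} we may assume that $E\cap B_2=\varnothing$, and then $P_s(E,B_1)<+\infty$ by Lemma \ref{lem:short}. The limit of $P_s(E,B_1)$ exists and $\mu(B_1\cap E)\ne\mu(B_1\setminus E)$, but $\theta_E$ does not exist. So the converse statement \cite[Theorem 1.6(ii)]{CG} extends to no such manifold.
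\end{remark}

\begin{example}\label{ex:infinite}
In $\R$ we have $\K_s(x,y)=\beta_s|x-y|^{-1-s}$ with $\beta_s\sim s/2$. Consider the disjoint sets
\[
\Omega:=\bigcup_{k\ge1}(4^k,4^k+1)\,,\qquad E:=\bigcup_{k\ge1}(4^k+k+1,4^k+k+2)\,.
\]
The function $1/|x|$ is integrable on both, so $\theta_E=\theta_\Omega=0$ and the right-hand side of \eqref{formula} vanishes. Points in the two intervals with index $k$ are at distance between $k$ and $k+2$. Intervals with indices $j<k$ are at distance at least $4^k/2$. Therefore
\[
\tfrac12P_s(E,\Omega)=\J_s(\Omega,E)=\beta_s\Big(\sum_{k\ge1}k^{-1-s}+O(1)\Big)\to\frac12\,.
\]
\end{example}

\subsection{Global asymptotics}

\begin{proof}[Proof of Proposition \ref{prop:global}]
If $\mu(E)<+\infty$, apply \eqref{formula} with $\Omega=E$, noting that $P_s(E,E)=P_s(E)$ and $\theta_E=0$. The case $\mu(E^c)<+\infty$ is symmetric.

Now let $\mu(E)=\mu(E^c)=+\infty$, and suppose that $P_{s_k}(E)$ is bounded along a sequence $s_k\to0^+$. We may assume that $\Theta_{E,s_k}\to h\in\HH$. Apply \eqref{split} to the pairs $(E,E^c)$ and $(E^c,E)$. Fatou's lemma gives
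\begin{equation}\label{fatou}
\int_E(1-h)\,d\mu+\int_{E^c}h\,d\mu<+\infty\,.
\end{equation}
Hence $v:=h(1-h)$ belongs to $L^1\cap L^\infty$. By Jensen's inequality, $e^{t\Delta}v=h-e^{t\Delta}(h^2)\le v$. By stochastic completeness both sides have the same integral, so $e^{t\Delta}v=v$. Lemma \ref{lem:long}(i) now gives $v\equiv0$. Thus $h\equiv0$ or $h\equiv1$, and both contradict \eqref{fatou}.
\end{proof}

\section{Asymptotics: minimizers}\label{sec:min}

The key to Theorem \ref{thm:min} is a nonlocal trace inequality on small balls. Its leading constant is exactly one and its error is proportional to $\mu(A)$. Thanks to these two features we need no density estimates, whose degeneration as $s\to0^+$ is the obstacle pointed out in \cite[Remark 1.6]{BLV}.

\begin{lemma}\label{lem:trace}
Let $K\subset M$ be compact. There is $r_K>0$ such that, for every $r\in(0,r_K]$, the following holds with a constant $C=C(M,K,r)$. If $z\in K$, $U=B_r(z)$, and $A\subset U$ is measurable, then
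\[
\I_t(A,U^c)\le\I_t(A,U\setminus A)+C\sqrt t\,\mu(A)\qquad\text{for all }t\in(0,1]\,.
\]
\end{lemma}

The proof is in Section \ref{app:trace}.

\begin{proposition}\label{prop:clean}
Let $K$, $r$ and $C$ be as in Lemma \ref{lem:trace}, and let $s\in(0,1/2]$. Let $F$ be $s$-minimal in $\Omega$, and let $U=B_r(z)\subset\Omega$ with $z\in K$. If $2\Theta_{F,s}-\Theta_{M,s}<-2Cs$ on $U$, then $\mu(F\cap U)=0$.
\end{proposition}

\begin{proof}
Let $A:=F\cap U$. Passing from $F$ to $F\setminus A$ removes the finite term $\J_s(A,F^c)$ from $\frac12P_s(F,\Omega)$, and adds the term $\J_s(A,F\setminus A)$. By minimality,
\begin{equation}\label{compare}
0\le\frac s2\int_0^\infty D(t)\,\frac{dt}{t^{1+s/2}}\,,\qquad\text{where }\ D(t):=\I_t(A,F\setminus A)-\I_t(A,F^c)\,.
\end{equation}
We have $F\setminus A\subset U^c$ and $F^c\supset U\setminus A$. So Lemma \ref{lem:trace} gives $D(t)\le C\sqrt t\,\mu(A)$ for $t\le1$, and these times contribute at most $\frac{Cs}{1-s}\mu(A)\le2Cs\,\mu(A)$ to \eqref{compare}. For $t\ge1$ we use
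\[
D(t)\le\I_t(A,F)-\I_t(A,F^c)=\int_Ae^{t\Delta}(2\chi_F-1)\,d\mu\,.
\]
It follows that
\[
0\le\int_A\big(2Cs+2\Theta_{F,s}-\Theta_{M,s}\big)\,d\mu\,.
\]
The integrand is negative, so $\mu(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
We have $|\Theta_{F_k,s_k}-\Theta_{E,s_k}|\le\Theta_{\Omega,s_k}$. By \eqref{basic},
\[
w_k:=2\Theta_{F_k,s_k}-\Theta_{M,s_k}\to w\qquad\text{locally uniformly.}
\]
The complement $F_k^c$ is also $s_k$-minimal, and passing to complements changes the signs of $w_k$ and $w$. So in (i) and (ii) it suffices to treat $K_-$.

Choose $\ep>0$ such that $w\le-\ep$ on the closed $\ep$-neighborhood $K$ of $K_-$. Then fix $r\le\min\{r_K,\ep/2\}$ so small that each point of $K_-\cap\Omega$ lies in some ball $B_r(z)\subset\Omega$. In case (i) this is possible because $K_-$ is a compact subset of $\Omega$. In case (ii) it follows from the uniform interior ball condition. All these balls are contained in $K$. For large $k$ we have $w_k<-2Cs_k$ on $K$, so Proposition \ref{prop:clean} shows that $F_k$ is null in each of them. Countably many of the balls cover $K_-\cap\Omega$, and (i) and (ii) follow.

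Now let $w\not\equiv0$. By Lemma \ref{lem:nodal}, the compact subsets of $\Omega\cap\{w\ne0\}$ exhaust $\Omega$ up to a null set. As $\mu(\Omega)<+\infty$, part (i) gives the convergence in $L^1(\Omega)$. It also shows that each $x\in\Omega$ with $w(x)\ne0$ has a neighborhood that misses $\partial F_k$ for large $k$. Finally, let $w(x)=0$, and let $B\subset\Omega$ be a ball centered at $x$. By Lemma \ref{lem:nodal}, $w$ takes both signs in $B$. So for large $k$ both $F_k$ and $F_k^c$ have positive measure in $B$. Since $B$ is connected, it meets $\partial F_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nodal}]
The function $h:=(\theta_M+w)/2$ belongs to $\HH$. By Theorem \ref{thm:main}, there is an open set $E$ with smooth boundary and $\Lambda(E)=\{h\}$. Minimizers exist by Lemma \ref{lem:exist} below, and Theorem \ref{thm:min}(iii) applies along every sequence $s_k\to0^+$.
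\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sticky}]
Otherwise there are $s_k\to0^+$ and $s_k$-minimal sets $F_k$ with exterior datum $E$ and $\mu(F_k\cap\Omega)>0$. Along a subsequence, $\Theta_{E,s_k}\to h\in\Lambda(E)$. This contradicts Theorem \ref{thm:min}(ii) with $K_-=\overline\Omega$.

In $\R^n$ we have $\theta_M\equiv1$, and $\HH$ consists of constants. Moreover $\K_s(x,y)=\beta_{n,s}|x-y|^{-n-s}$ with $\beta_{n,s}\sim s/|\Sp^{n-1}|$. By Lemma \ref{lem:equiv}, the left-hand side of \eqref{alpha} is $|\Sp^{n-1}|\max\Lambda(E)$.
\end{proof}

\section{Appendix}

\subsection{Proof of the trace inequality}\label{app:trace}

We use a localized version of the nonlocal calibration associated with a foliation, due to Cabr\'e \cite{Cab} and Pagliari \cite{Pag}. Its divergence is estimated by comparison with the heat flow on the line.

\begin{proof}[Proof of Lemma \ref{lem:trace}]
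Choose $r_K\le1$ such that $2r_K$ is smaller than the injectivity radius on $K$. Let $\psi\in C_c^\infty((1/4,7/4))$ take values in $[0,1]$ and equal $1$ on $[1/2,3/2]$. Set $\rho:=d(z,\cdot)$ and $\eta:=\psi(\rho/r)$. Near the support of $\eta$ the function $\rho$ is smooth and $|\nabla\rho|=1$. On this support $|\Delta\rho|+|\nabla\eta|+|\Delta\eta|\le C$, uniformly in $z\in K$. Define
\[
\sigma(x,y):=\eta(x)\eta(y)\sgn(\rho(y)-\rho(x))\,.
\]
This function is antisymmetric, and $|\sigma|\le1$.

\smallskip\noindent\textbf{Claim 1.} For $x\in U$,
\[
\int_{U^c}\sigma(x,y)H_M(x,y,t)\,d\mu(y)\ge\int_{U^c}H_M(x,y,t)\,d\mu(y)-Ct\,.
\]
Indeed, for $y\in U^c$ we have $\rho(x)<r\le\rho(y)$, so $\sigma(x,y)\ge0$. If also $d(x,y)<r/2$, then $\rho(x)$ and $\rho(y)$ lie in $[r/2,3r/2]$, so $\sigma(x,y)=1$. The remaining $y$ carry mass at most $Ct$, by Lemma \ref{lem:short} on the closed $1$-neighborhood of $K$.

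\smallskip\noindent\textbf{Claim 2.} For $x\in U$ and $t\le1$,
\[
\Big|\int_M\sigma(x,y)H_M(x,y,t)\,d\mu(y)\Big|\le C\sqrt t\,.
\]
The function $\Phi(\xi,\tau):=\erf(\xi/\sqrt{4\tau})$ solves $\Phi_\tau=\Phi_{\xi\xi}$, with $|\Phi|\le1$ and $|\Phi_\xi|\le(\pi\tau)^{-1/2}$. It converges pointwise to $\sgn\xi$ as $\tau\to0^+$. Put $v(y,\tau):=\eta(y)\Phi(\rho(y)-\rho(x),\tau)$. Since $|\nabla\rho|=1$,
\[
(\partial_\tau-\Delta)v=-\Phi\,\Delta\eta-\Phi_\xi\big(2\langle\nabla\eta,\nabla\rho\rangle+\eta\,\Delta\rho\big)\,,
\]
which is bounded by $C\tau^{-1/2}$ for $\tau\le1$. Also $v(x,t)=0$. By \eqref{duhamel} on $[\ep,t]$,
\[
\Big|\int_Mv(y,\ep)H_M(x,y,t-\ep)\,d\mu(y)\Big|\le C\sqrt t\,.
\]
Letting $\ep\to0$ and multiplying by $\eta(x)$ proves the claim.

\smallskip
By antisymmetry, $\sigma H_M$ has zero integral over $A\times A$. Integrating the two claims over $x\in A$, we conclude that
\begin{align*}
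C\sqrt t\,\mu(A)&\ge\iint_{A\times U^c}\sigma H_M\,d\mu\,d\mu+\iint_{A\times(U\setminus A)}\sigma H_M\,d\mu\,d\mu\\
&\ge\I_t(A,U^c)-Ct\,\mu(A)-\I_t(A,U\setminus A)\,.\qedhere
\end{align*}
\end{proof}

\subsection{On the existence of minimizers}

The following standard fact is included for completeness.

\begin{lemma}\label{lem:exist}
Let $E$ be open with smooth boundary, let $\Omega$ be bounded and open, and let $s\in(0,1)$. Then $P_s(E,\Omega)<+\infty$, and there is an $s$-minimal set in $\Omega$ with exterior datum $E$.
\end{lemma}

\begin{proof}
Let $\delta(x):=\min\{1,\dist(x,\partial E)\}$. Since $\partial E$ is smooth, $\mu(\Omega\cap\{\delta<\lambda\})\le C\lambda$ for all $\lambda>0$. By Lemma \ref{lem:short},
\[
\I_t(E\cap\Omega,E^c)+\I_t(\Omega\setminus E,E)\le\int_\Omega\min\{1,Ct\delta^{-2}\}\,d\mu\le C\min\{1,\sqrt t\}\,.
\]
Hence $P_s(E,\Omega)<+\infty$. Now consider the functional
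\[
\mathcal E(u):=\iint_{(M\times M)\setminus(\Omega^c\times\Omega^c)}|u(x)-u(y)|\,\K_s(x,y)\,d\mu(x)\,d\mu(y)
\]
on the functions $u:M\to[0,1]$ that equal $\chi_E$ outside $\Omega$. These form a convex, weakly compact subset of $L^2(\Omega)$. The functional is convex, and it is lower semicontinuous by Fatou's lemma. So it has a minimizer $u$. We have $\mathcal E(\chi_F)=P_s(F,\Omega)$ and $\mathcal E(u)=\int_0^1P_s(\{u>c\},\Omega)\,dc$. Therefore $\{u>c\}$ is $s$-minimal for almost every $c\in(0,1)$.
\end{proof}

\end{document}
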